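\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\swapnumbers
\newtheorem{theom}{\itshape Theorem}[section]
\newtheorem{cor}[theom]{\itshape Corollary}
\newtheorem{lem}[theom]{\itshape Lemma}

\begin{document}

\title{Pairs of nodes and algebraic isotopy of space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a smooth rational curve in $\P^3$ over a field of characteristic
zero we assign an element of the fifth Milnor $K$-group with rational
coefficients. It is a sum over pairs of nodes of a plane projection,
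and it is preserved by algebraic isotopy. Using it, and a simpler
counterpart in positive genus, we prove that a very general embedding
of a complex curve in $\P^3$ is algebraically isotopic only to its
projective transforms. Rational quartics are the only exception. In
particular, the arithmetic writhe does not classify rational quintics,
which answers a question of Agostini and Kummer.
\end{abstract}

\maketitle

\section{Introduction}\label{sI}

This paper determines the algebraic isotopy class of a very general
space curve. The introduction states the result and describes the
construction informally. The details begin in Section~\ref{sR}.

\subsection{Rigid isotopy and algebraic isotopy}
Two real algebraic knots in $\R P^3$ are \textit{rigidly isotopic} if
they are joined by a path of nonsingular real algebraic curves. Viro
\cite{Vi} found an integer which is constant along such paths, the
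\textit{encomplexed writhe}. Bj\"orklund \cite{Bj} proved that it
classifies rational knots of each degree up to five, and that it fails
to do so in degree six.

Over an arbitrary field $F$, paths are replaced by affine lines. Let
$C$ be a smooth projective curve. Following Agostini and Kummer
\cite{AK}, an \textit{algebraic isotopy} is a morphism
$\A^1\times C\to\P^3$ whose restriction to every fibre over $\A^1$ is
an embedding. Two embeddings are \textit{algebraically isotopic} if a
finite chain of algebraic isotopies joins them.

Agostini and Kummer generalized the encomplexed writhe to an invariant
built from a quadratic form over $F$, the \textit{arithmetic writhe}.
They classified embeddings of $\P^1$ of degree at most four, and showed
that in degree four the arithmetic writhe is a complete invariant
\cite[Theorem~D]{AK}. They left open whether it is complete in degree
five, as Bj\"orklund's theorem suggests. They also constructed a further
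quadratic form in degree six and asked whether it suffices to separate
the isotopy classes. Both answers turn out to be negative.

\subsection{Very general curves cannot be moved}\label{sI2}
The pull-back $L$ of $\cO(1)$ is constant along an algebraic isotopy,
since $\operatorname{Pic}(\A^1\times C)=\operatorname{Pic}C$. So fix a
very ample line bundle $L$ and put
$$
H=H^0(C,L),\qquad \cA=H^4.
$$
Let $\cE\subset\cA$ be the open set of quadruples which define an
embedding $C\to\P^3$. An algebraic isotopy is given by a morphism
$\A^1\to\cE$.

Let $F=\C$. Projective transformations of $\P^3$, and of $C$ when
$C=\P^1$, are products of unipotent ones, so they preserve the isotopy
class. If $\dim H\le4$, all embeddings given by $L$ are projectively
equivalent and there is nothing to classify. In the next theorem,
\textit{very general} means outside a countable union of proper closed
subsets.

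\begin{theom}\label{main}
Let $C$ be a smooth connected complex projective curve and $L$ a very
ample line bundle with $\dim H\ge5$. Assume that
$(C,L)\ne(\P^1,\cO(4))$, and let $f\in\cE$ be very general. Then the
embeddings algebraically isotopic to $f$ are exactly the maps
$A\circ f\circ\gamma$, where $A\in\PGL_4(\C)$, and where
$\gamma\in\PGL_2(\C)$ if $C=\P^1$ and $\gamma=\mathrm{id}$ otherwise.

If $C=\P^1$, it is enough that the coefficients of $f$ be algebraically
independent over $\Q$.
\end{theom}

The exception is necessary. Rational quartics have one modulus, but over
$\C$ they form a single isotopy class by \cite[Theorem~D]{AK}.

\begin{cor}\label{corC}
For every $d\ge5$, the complex embeddings $\P^1\to\P^3$ of degree $d$
form uncountably many algebraic isotopy classes. Every rigid isotopy
class of real embeddings of degree $d$ contains uncountably many real
algebraic isotopy classes.
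\end{cor}

\begin{proof}
The space $\cA$ has dimension $4d+4$. The projective transforms of one
embedding fill a subset of dimension at most $19<4d+4$. This subset has
measure zero in $\cA(\C)$, and its real points have measure zero in
$\cA(\R)$. The same holds for the set of quadruples with algebraically
dependent coefficients. It remains to note that a rigid isotopy class
contains a nonempty open subset of $\cE(\R)$, and that an isotopy over
$\R$ is also an isotopy over $\C$.
\end{proof}

A nondegenerate complex quadratic form is determined by its rank. Hence
over $\C$ the invariants of \cite{AK} take a single value in each
degree, and they do not classify quintics or sextics.

\subsection{One node at a time, two nodes at a time}
Project a space curve to a plane. The encomplexed writhe adds up signs
of the real nodes of the projection, including those whose two branches
are imaginary. Its invariance is proved by examining the few ways in
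which a projection can degenerate: a cusp, a tangency of two branches,
and a triple point. We take from \cite{Vi} this way of constructing an
invariant from the nodes of the complexified projection, and of testing
it on the degenerations.

Over $\C$ the signs are gone, but the numbers behind them remain. The
two branches at a node differ in height by a nonzero number, which tends
to zero when the curve is about to cross itself. One node of a rational
curve carries little other information. Two nodes carry more: they give
four vectors in the plane, and hence four determinants. We combine the
two height differences and three ratios of these determinants into a
Milnor symbol of length five, and sum over all pairs of nodes. Call the
sum $Z$.

A cusp and a tangency do not affect $Z$. A triple point affects three
terms, and these cancel because the three height differences there add
up to zero. This is the three-term relation of Arnold \cite{Ar}. The
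shape of the sum recalls the formula of Polyak and Viro \cite{PV} for
the Casson knot invariant, which counts pairs of crossings.

Replacing symbols by products of logarithmic differentials turns $Z$
into a regular $5$-form on $\cE$. An affine line through a very general
point must be tangent to the kernel of this form. We compute the kernel
near a curve with many double points, and find that it consists of the
projective motions only. In positive genus one node at a time is enough,
because the curve has holomorphic differentials of its own.

\subsection{Related work}
The use of differential forms on a parameter space to exclude rational
families goes back to Mumford \cite{Mu}. The closest recent work is
that of Fedorov \cite{Fe}. He distinguishes embeddings of a nonrational
affine curve in $\A^3$, up to automorphisms of $\A^3$, by a higher Chow
class whose residue at a double point is the zero-cycle formed by the
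two preimages. That concerns a different equivalence relation, and it
does not cover rational curves. Motivic invariants of lines in $\A^3$
are studied in \cite{WW} and \cite{FD}.

For elliptic quintics our form is a volume form on the complement of the
secant hypersurface in $\P^4$. Such a form is already known from the log
symplectic structure of Feigin and Odesskii, see \cite{Py}.

\section{An invariant of rational curves}\label{sR}

In this section $C=\P^1$, the degree is $d\ge4$, and all fields have
characteristic zero. We regard $\cA$ as the affine space over $\Q$ of
quadruples of binary forms of degree $d$. Write $f=(x,z)$, where $x$ is
the triple formed by the first three forms. We call $x$ the
\textit{projection} and $z$ the \textit{height}.

The projection is \textit{nodal} if it has no base point and defines an
immersion into $\P^2$ whose image has only ordinary double points. These
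points are called \textit{nodes}. Nodal projections form a dense open
set \cite[IV.3]{Ha}. For two vectors $P$ and $Q$ in the plane, $[P,Q]$
denotes their determinant.

\subsection{Symbols}\label{sK}
Write $K_n(F)=K_n^M(F)\otimes\Q$ for Milnor $K$-theory with rational
coefficients. We use the following facts. For the first four see
\cite{Mi} and \cite[Chapter~7]{GS}.

\begin{enumerate}
\item[(K1)] The symbol $\{u_1,\dots,u_n\}$ is multilinear and
alternating. It does not change if an entry is multiplied by a root of
unity. It vanishes if $\pm u_1\pm\dots\pm u_n=1$.
\item[(K2)] The group $K_n(F)$ is the subgroup of Galois invariants in
$K_n(\bar F)$.
\item[(K3)] A discrete valuation $v$ with residue field $\kappa$ has a
residue map $\partial\colon K_n(F)\to K_{n-1}(\kappa)$. If
$u_2,\dots,u_n$ are units, then
$\partial\{u_1,\dots,u_n\}=v(u_1)\{\bar u_2,\dots,\bar u_n\}$. Under an
extension of valued fields the residue is multiplied by the
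ramification index.
\item[(K4)] An element of $K_n(F(t))$ with zero residue at all closed
points of $\A^1_F$ belongs to $K_n(F)$.
\item[(K5)] (Kerz \cite{Ke}.) Let $\cO$ be a local ring of a smooth
variety over $\Q$, with fraction field $E$. The group $K_n(\cO)$, which
is generated by symbols of units, injects into $K_n(E)$. Its image
consists of the elements with zero residue at all primes of height one.
\end{enumerate}

An element of $K_n(\Q(X))$ is \textit{unramified} on a smooth variety
$X$ if its residues along all prime divisors of $X$ vanish. By (K5) it
then has a value in $K_n(F)$ at each point of $X(F)$. To find this
value, write the element locally through symbols of units and
substitute. Values are compatible with field extensions and with
pull-backs.

\subsection{The weight of a node}
Let $f\in\cE(F)$ have a nodal projection, and let $n$ be a node over
$\bar F$. Represent its two preimages by vectors $P,Q\in\bar F^2$, scaled
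so that $x(P)=x(Q)$. Since $f$ is injective, $z(P)\ne z(Q)$. Put
$$
h(n)=\frac{(z(P)-z(Q))^2}{[P,Q]^d}.
$$
We may multiply $P$ and $Q$ by a common scalar, multiply one of them by
a $d$-th root of unity, or interchange them. The first two operations
preserve $h(n)$, and the third preserves it up to sign. So $h(n)$ is a
well-defined entry of a symbol.

\subsection{The symbol of a pair of nodes}
Let $n'$ be another node, represented by $P',Q'$. The numbers
$$
b_1=[P,P'],\quad b_2=[P,Q'],\quad b_3=[Q,P'],\quad b_4=[Q,Q']
$$
are nonzero. Put
$$
s(n,n')=\{b_2/b_1,\ b_3/b_1,\ b_4/b_1\}.
$$
This expression is alternating in $b_1,\dots,b_4$. A common scalar
cancels in it, and roots of unity do not matter. Interchanging $P$ with
$Q$, or $P'$ with $Q'$, permutes the $b_i$ evenly. Thus $s(n,n')$
depends only on the two nodes. Interchanging the nodes transposes $b_2$
and $b_3$ up to signs, so $s(n',n)=-s(n,n')$.

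\subsection{The sum and its invariance}
The product $\{h(n),h(n')\}\cdot s(n,n')$ is symmetric in the two nodes.
Define
\begin{equation}\label{eZ}
Z(f)=\sum_{\{n,n'\}}\{h(n),h(n')\}\cdot s(n,n'),
\end{equation}
where the sum is over unordered pairs of distinct nodes. By (K2) it
belongs to $K_5(F)$. Taking for $f$ the generic point of $\cA$, we get
an element $Z\in K_5(\Q(\cA))$.

\begin{theom}\label{unram}
The element $Z$ is unramified on $\cE$.
\end{theom}

The proof occupies Sections \ref{sDeg}--\ref{sTriple}. By the theorem,
$Z$ has a value $Z(f)\in K_5(F)$ at every $f\in\cE(F)$. If the
projection of $f$ is nodal, this value is given by \eqref{eZ}. Indeed,
the nodes and their vectors can be chosen on an \'etale neighbourhood of
$f$, and there all entries in \eqref{eZ} are units.

\begin{cor}\label{corIso}
The value $Z(f)$ is constant along every morphism $\A^1_F\to\cE$.
\end{cor}

\begin{proof}
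The value at the generic point of the line lies in $K_5(F(t))$. Near
each closed point it is a combination of symbols of units. So it has no
residues, and it is a constant by (K4). The values at the points of
$\A^1(F)$ are its specializations.
\end{proof}

\begin{cor}\label{corProj}
The value $Z(f)$ is invariant under $\GL_4(F)\times\GL_2(F)$. Thus it is
an invariant of algebraic isotopy which depends only on the embedded
curve, and it can be computed from any nodal projection.
\end{cor}

\begin{proof}
By (K2) we may assume that $F$ is algebraically closed.
Corollary~\ref{corIso} gives invariance under elementary matrices, hence
under $\SL_4\times\SL_2$. The substitution $(x,z)\mapsto(tx,z)$ changes
nothing in \eqref{eZ}. So $Z(tx,z)=Z(x,z)$ at the generic point of
$\mathbb{G}_m\times\cE$, and therefore at every point. These
substitutions and $\SL_4$ generate $\GL_4$. Finally, scalar matrices in
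$\GL_2$ act as scalar matrices in $\GL_4$.
\end{proof}

\subsection{How nodes degenerate}\label{sDeg}
We first discard two degenerations which occur only in codimension two.

The triples $x$ with a base point have codimension at least $3-1=2$.
Next, fix distinct points $p,q,r\in\P^1$. Since $d\ge4$, the five
vectors $x(p)$, $x'(p)$, $x(q)$, $x'(q)$, $x(r)$ can be prescribed
arbitrarily. For $p,q,r$ to have the same image is four conditions. For
the branches at $p$ and $q$ not to be immersed with distinct tangents is
one more condition, namely $\det(x(p),x'(p),x'(q))=0$. Letting $p,q,r$
vary, we get a set of codimension at least $5-3=2$.

Now fix a prime divisor of $\cE$. Extend its valuation to a finite
extension of $\Q(\cA)$ over which all nodes and their preimages are
defined. Pass to a complete discrete valuation ring $R=\kappa[[\pi]]$,
where $\kappa$ is the algebraic closure of the residue field. By (K2)
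and (K3) it suffices to prove that $\partial Z=0$ in $K_4(\kappa)$.

Let $\m=(\pi)$, and let a bar denote reduction modulo $\m$. Then
$\bar f$ is an embedding. By the count above, $\bar x$ has no base
point. Moreover, if three distinct points have the same image under
$\bar x$, their branches are immersed and have pairwise distinct
tangents.

The two preimages of a node reduce to two points of $\P^1(\kappa)$,
possibly equal, which we call its \textit{limit points}. Represent each
limit point by a vector in $\kappa^2$, in such a way that points with
the same image in $\P^2$ get vectors with the same value of $\bar x$.
Represent each node by vectors $P,Q\in R^2$ which reduce to the chosen
vectors and satisfy $x(P)=x(Q)$. This is possible because elements of
$1+\m$ have $d$-th roots in $1+\m$.

If the limit points of $n$ are distinct, then $h(n)$ is a unit, because
$\bar f$ is injective. So a pair of nodes with four distinct limit
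points contributes a symbol of units, which has no residue. There remain
three cases, which correspond to the three Reidemeister moves:
\begin{enumerate}
\item the two limit points of one of the nodes coincide;
\item the two nodes have the same two distinct limit points;
\item the two nodes have distinct limit points each, and share exactly
one of them.
\end{enumerate}

\subsection{Reduction of Theorem \ref{unram} to lemmas}
Call an element \textit{negligible} if it lies in the ideal generated by
the symbols $\{u\}$ with $u\in1+\m$. By (K1) and (K3), negligible
elements have zero residue. In the third case the limit points form a
triple of distinct points with the same image under $\bar x$, and we
group the pairs of nodes according to this triple. The theorem now
follows from three lemmas.

\begin{lem}\label{lem1}
In the first case $s(n,n')$ is negligible.
\end{lem}

\begin{lem}\label{lem2}
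In the second case $s(n,n')$ is negligible.
\end{lem}

\begin{lem}\label{lem3}
In the third case the residues of the terms belonging to a given triple
add up to zero.
\end{lem}

\subsection{Proof of Lemmas \ref{lem1} and \ref{lem2}}
\begin{proof}[Proof of Lemma \ref{lem1}]
Say $\bar P=\bar Q$. If $[P,P']$ is a unit, then $b_3/b_1\in1+\m$, and
we are done. If $[P,Q']$ is a unit, interchange $P'$ and $Q'$. Otherwise
all four vectors have the same reduction.

In that case choose a linear form $\ell$ over $R$ with
$\bar\ell(\bar P)=1$. Divide each of the four vectors by the value of
$\ell$ on it. This multiplies each $b_i$ by an element of $1+\m$, so it
changes $s(n,n')$ by a negligible element. Now $P-Q$ and $P'-Q'$ both
lie in the kernel of $\ell$, and therefore
$$
b_1-b_2-b_3+b_4=[P-Q,P'-Q']=0.
$$
Thus $b_2/b_1+b_3/b_1-b_4/b_1=1$, and the symbol vanishes by (K1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
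Say $\bar P=\bar P'$ and $\bar Q=\bar Q'$. Then $-b_2/b_3\in1+\m$, and
$s(n,n')=\{-b_2/b_3,\ b_3/b_1,\ b_4/b_1\}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem3}}\label{sTriple}
Let $V_1,V_2,V_3\in\kappa^2$ be the vectors chosen for the three points.
Put $\beta_{ij}=[V_i,V_j]$ and $z_i=\bar z(V_i)$. The three branches are
pairwise transversal. So by Hensel's lemma there is exactly one node
$n_{ij}$ whose limit points are the $i$-th and the $j$-th. The terms in
question are those of the three pairs formed from $n_{12}$, $n_{23}$,
$n_{31}$.

Two of these nodes have a vector reducing to $V_i$. Let $m_i>0$ be the
valuation of the determinant of those two vectors. We claim that
$m_1=m_2=m_3$. Use affine coordinates on $\P^2$ near the triple point.
The $i$-th branch is immersed, so the two nodes on it differ by
$\pi^{m_i}\xi_i$, where $\bar\xi_i$ is a nonzero tangent vector to that
branch. These differences are the sides of a triangle, so with suitable
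signs $\sum_i\pi^{m_i}\xi_i=0$. As the $\bar\xi_i$ are pairwise
independent, the least of the $m_i$ must occur three times. This proves
the claim. Denote the common value by $m$.

For the pair $(n_{12},n_{23})$ let $P,Q,P',Q'$ reduce to
$V_1,V_2,V_2,V_3$. Then $b_1,b_2,b_4$ reduce to
$\beta_{12},\beta_{13},\beta_{23}$, and $b_3$ has valuation $m$. So the
residue of this term is $-m\{h_{12},h_{23}\}\cdot w$, where
$$
h_{ij}=\frac{(z_i-z_j)^2}{\beta_{ij}^d},\qquad
w=\{\beta_{13}/\beta_{12},\ \beta_{23}/\beta_{12}\}.
$$
Expanding, we find
$$
w=-\{\beta_{12},\beta_{23}\}-\{\beta_{23},\beta_{31}\}
-\{\beta_{31},\beta_{12}\}.
$$
Hence $w$ is invariant under cyclic permutations of the indices, and the
sum of the three residues is
$$
-m\bigl(\{h_{12},h_{23}\}+\{h_{23},h_{31}\}+\{h_{31},h_{12}\}\bigr)\cdot w
=-m\{h_{12}/h_{31},\ h_{23}/h_{31}\}\cdot w.
$$
The product of $w$ with the symbol of any ratio of two $\beta$'s is
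zero. So the denominators of the $h_{ij}$ may be dropped, and we obtain
$$
-4m\left\{\frac{z_1-z_2}{z_3-z_1},\ \frac{z_2-z_3}{z_3-z_1}\right\}\cdot w.
$$
The two fractions add up to $-1$. By (K1) the result is zero. \qed

\section{Rigidity}\label{sRig}

We now work over $\C$, under the hypotheses of Theorem~\ref{main}. Put
$k=\dim H-4$, so that $\dim\cA=4k+16$. Let
$$
G=\GL_4\times\SL_2\ \text{ if } C=\P^1,\qquad G=\GL_4\ \text{ otherwise}.
$$
In the first case $k=d-3\ge2$, and in the second $k\ge1$. Projections,
heights and nodes are defined as before.

For $C=\P^1$ put $\omega=\dlog Z$, where
$$
\dlog\{u_1,\dots,u_n\}=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}.
$$
By Theorem~\ref{unram} and (K5), this is a regular $5$-form on $\cE$.

\subsection{The form in positive genus}\label{sPos}
Let $C$ have positive genus, and fix a nonzero holomorphic $1$-form
$\alpha$ on it. Let $\hat C$ be the total space of $L^{-1}$ without the
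zero section. Sections of $L$ are functions on $\hat C$, linear along
the fibres. Consider pairs $(P,Q)$ of points of $\hat C$ over distinct
points $p,q\in C$, up to multiplication by a common scalar. They form a
smooth threefold $Y$. Choose a nonzero rational section $u$ of $L$, and
put
$$
\sigma=\alpha(p)\wedge\alpha(q)\wedge\dlog\frac{u(Q)}{u(P)}.
$$
Another choice of $u$ changes the last factor by forms pulled back from
$C$ through $p$ and $q$. These are killed by the first two factors. So
$\sigma$ is a regular $3$-form on $Y$, independent of $u$. It is a volume
form wherever $\alpha(p)$ and $\alpha(q)$ are nonzero, and it is
invariant under interchanging $P$ and $Q$.

A node $n$ determines, up to this interchange, a point $(P,Q)\in Y$ with
$x(P)=x(Q)$. Let $\sigma(n)$ be the pull-back of $\sigma$, and put
$$
a(n)=\frac{z(P)-z(Q)}{u(P)},\qquad
\omega=\sum_n\dlog a(n)\wedge\sigma(n).
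$$
A change of $u$, or an interchange of $P$ and $Q$, alters $\dlog a(n)$
by a form which is killed by $\sigma(n)$. Thus $\omega$ is a well-defined
rational $4$-form on $\cA$.

\begin{lem}\label{lemReg}
The form $\omega$ is regular on $\cE$.
\end{lem}

\begin{proof}
Take a normal finite cover of $\cE$ over which all nodes and their
preimages are rational, and a prime divisor on it. It suffices to show
that each term is regular along this divisor.

As in Section~\ref{sDeg}, the reduction $\bar x$ has no base point.
Choose $u$ regular and nonzero at the limit points $\bar p,\bar q$ of the
node. Then $u(Q)/u(P)$ is a unit, $\sigma(n)$ is regular, and $a(n)$ is
regular. If $\bar p\ne\bar q$, then $a(n)$ is a unit, because $\bar f$
is injective. If $\bar p=\bar q$, the term has at most a logarithmic
pole. Its residue contains the factor
$\alpha(\bar p)\wedge\alpha(\bar p)=0$, so there is no pole.
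\end{proof}

\subsection{Reduction of Theorem \ref{main} to lemmas}
From now on the genus is arbitrary. The \textit{kernel} of $\omega$ at a
point is the space of tangent vectors $v$ with $\iota_v\omega=0$.

\begin{lem}\label{lemLine}
Let $T$ be a smooth irreducible variety and
$I\colon\A^1\times T\to\cE$ a dominant morphism. If $t$ is the
coordinate on $\A^1$, then $\iota_{\partial/\partial t}I^*\omega=0$.
\end{lem}

\begin{lem}\label{lemOrb}
For general $f$, the orbit $Gf$ is closed in $\cE$ and has dimension
$\dim G$.
\end{lem}

\begin{lem}\label{lemKer}
For general $f$, the kernel of $\omega$ at $f$ is the tangent space to
$Gf$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cE^\circ$ be a dense open set on which the conclusions of the last
two lemmas hold. The orbits define a nonsingular foliation of it.

Let $M_e$ be the set of morphisms $I\colon\A^1\to\cE$, given by
polynomials of degree at most $e$, whose image does not lie in a single
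orbit. This set is constructible. Let $X_e=\{I(0):I\in M_e\}$. We claim
that $X_e$ is not dense in $\cE$.

Otherwise there is a smooth irreducible $T\subset M_e$ for which the
universal morphism $I\colon\A^1\times T\to\cE$ is dominant. On a dense
open set it is a submersion with values in $\cE^\circ$. There
$\partial I/\partial t$ lies in the kernel of $\omega$ by
Lemma~\ref{lemLine}, so it is tangent to the orbits by
Lemma~\ref{lemKer}. Take a point $(t_0,\tau)$ of this open set. For $t$
near $t_0$, the point $I(t,\tau)$ lies in the orbit of $I(t_0,\tau)$.
This orbit is closed in $\cE$, so it contains $I(t,\tau)$ for all $t$.
This contradicts $\tau\in M_e$.

The union of the sets $X_e$ is $G$-invariant. If $f$ lies outside it,
then every isotopy which meets $Gf$ stays in $Gf$. Hence so does every
chain of isotopies starting at $f$. Conversely, all embeddings in $Gf$
are isotopic to $f$, as noted in Section~\ref{sI2}.

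If $C=\P^1$, the closure of each $X_e$ is defined over $\Q$. So it
contains no point with algebraically independent coordinates.
\end{proof}

\subsection{Proof of Lemmas \ref{lemLine} and \ref{lemOrb}}
\begin{proof}[Proof of Lemma \ref{lemLine}]
Since $I$ is dominant, the formula defining $\omega$ can be pulled back.
Over a finite extension of $\C(T)(t)$, it expresses $I^*\omega$ as a sum
of products of forms of two kinds. These are logarithmic differentials
of functions, and pull-backs of $\alpha$ by rational maps to the
complete curve $C$. Such products have at most a logarithmic pole along
any divisor. This property descends along finite covers, so $I^*\omega$
has at most a logarithmic pole along $\{\infty\}\times T$.

Write $I^*\omega=dt\wedge\theta+\theta'$, where $\theta$ and $\theta'$
do not involve $dt$. Since $\omega$ is regular, $\theta$ is a polynomial
in $t$ whose coefficients are forms on $T$. The condition at infinity
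says that $t\theta$ is regular at $t=\infty$. Hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemOrb}]
Smooth plane curves are linearly normal, and $\dim H\ge5$. So the
components of any $f\in\cE$ span a $4$-dimensional subspace
$W\subset H$. The $\GL_4$-orbit of $f$ is the set of bases of $W$. This
settles the case of positive genus.

Let $C=\P^1$. Since $d\ge5$, a general $3$-plane in $\P(H)=\P^d$ misses
the curve of $d$-th powers of linear forms. So we may assume that $W$
contains no nonzero $d$-th power. Suppose that $\gamma_j\in\SL_2(\C)$
tends to infinity and that $W\circ\gamma_j$ tends to $W'$ in the
Grassmannian. We show that $W'$ has a base point.

After passing to a subsequence, there are points $p,q\in\P^1$ such that
$\gamma_j\to p$ uniformly on compact subsets of $\P^1\smallsetminus\{q\}$.
Suppose that $\varphi\in W'$ does not vanish at $q$. Write
$\varphi=\lim\varphi_j\circ\gamma_j$ with $\varphi_j\in W$. The zeros of
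$\varphi_j\circ\gamma_j$ stay away from $q$, so all zeros of $\varphi_j$
tend to $p$. Then the lines $\C\varphi_j\subset W$ tend to a line
spanned by a $d$-th power, a contradiction. Thus $q$ is a base point of
$W'$.

Consequently, if a sequence in $Gf$ converges in $\cE$, its
$\SL_2$-components are bounded, and its limit lies in $Gf$. For the same
reason the stabilizer of $W$ in $\SL_2(\C)$ is bounded. Being algebraic,
it is finite.
\end{proof}

\subsection{A curve with $k$ double points}
We will compute the kernel at a point outside $\cE$, where the poles of
$\omega$ make the computation easy.

\begin{lem}\label{lemModel}
There is $f^0\in\cA$ with nodal projection and the following properties.
\begin{enumerate}
\item Exactly $k$ of its nodes, say $n_1,\dots,n_k$, have $z(P)=z(Q)$.
\item The functionals $\varphi\mapsto\varphi(P_i)-\varphi(Q_i)$ on $H$,
where $P_i,Q_i$ represent $n_i$, are linearly independent.
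\item In positive genus, $\alpha$ does not vanish at the preimages of
$n_1,\dots,n_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $C$ in the space $\P^{k+3}$ of lines in $H^*$, and let $S$ be its
secant variety. It is an irreducible nondegenerate threefold. A general
secant line $\langle p,q\rangle$ meets $C$ only at $p$ and $q$. By
Terracini's lemma, at a general point $r$ of this line $S$ is smooth,
and its tangent space is the $3$-plane $\Pi$ spanned by the tangent lines
at $p$ and $q$.

Any line in $S$ through $r$ lies in $\Pi$. Since $k\ge1$, the set
$\Pi\cap C$ is finite, so $\Pi$ contains only finitely many secant or
tangent lines. Therefore a general point of $S$ lies on exactly one
secant line and on no tangent line.

By the general position theorem \cite[III.1]{ACGH}, applied to a general
curve section of $S$, a general $k$-plane meets $S$ transversally in at
least $k+1$ points, any $k+1$ of which are independent. Let
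$r_1,\dots,r_k$ be $k$ of these points, and let $\Lambda$ be their span.
Then
$$
\Lambda\cap S=\{r_1,\dots,r_k\},\qquad \Lambda\cap T_{r_i}S=\{r_i\}.
$$
We may assume that $(r_1,\dots,r_k)$ is general in $S^k$, since the
variety of independent $k$-tuples together with a $k$-plane containing
them is irreducible. So the secant lines $\langle p_i,q_i\rangle$
through the $r_i$ are general. In particular, the $2k$ points $p_i,q_i$
are distinct and avoid the zeros of $\alpha$.

Let $W\subset H$ be the $4$-dimensional annihilator of $\Lambda$. It
defines the projection $C\to\P^3$ from $\Lambda$. This is an immersion,
because $\Lambda$ meets no tangent line. It identifies $p_i$ with $q_i$
and identifies no other points. The two tangent lines at each double
point are distinct, because they span the image of $T_{r_i}S$, which is
a plane.

A general plane projection of this nonplanar curve is nodal. This is the
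usual argument \cite[IV.3]{Ha}, except that the centre must also avoid
the cones over the curve from its double points, and the planes spanned
by the tangents at those points. So a general basis $f^0$ of $W$ has
nodal projection and satisfies (1) and (3). The $i$-th functional in (2)
lies on $\langle p_i,q_i\rangle$ and annihilates $W$. Hence it represents
$r_i$, and (2) follows.
\end{proof}

\subsection{Proof of Lemma \ref{lemKer}}
First we check that the orbits are tangent to the kernel. For a nilpotent
$N$ in the Lie algebra of $G$, apply Lemma~\ref{lemLine} to
$I(t,f)=\exp(tN)f$ with $T=\cE$. It shows that $Nf$ lies in the kernel.
Nilpotent elements span $\mathfrak{sl}_4$ and $\mathfrak{sl}_2$. The
remaining direction is that of the flow $(x,z)\mapsto(tx,z)$. It
preserves $P$, $Q$ and $z$, so it annihilates every factor in the
formula for $\omega$.

By Lemma~\ref{lemOrb}, it remains to show that the kernel has dimension
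at most $\dim G$ at some point of $\cE$. We work in a small classical
neighbourhood of the point $f^0$ from Lemma~\ref{lemModel}.

\smallskip\noindent\textit{Coordinates.}
Every node of the projection moves holomorphically with $f$. In positive
genus let $y_i\in Y$ be the point determined by $n_i$, and put
$a_i=a(n_i)$. Here we choose $u$ regular and nonzero at the preimages of
all nodes. For $C=\P^1$, normalize the vectors by $[P_i,Q_i]=1$. Let
$y_i\in\SL_2$ be the matrix with columns $P_i,Q_i$, and put
$a_i=z(P_i)-z(Q_i)$, so that $h(n_i)=a_i^2$. In both cases each $y_i$
varies in a threefold, and $a_i(f^0)=0$.

Prescribing $y_1,\dots,y_k$ and $a_1,\dots,a_k$ imposes $4k$ linear
equations on $f$: it prescribes the vectors $f(P_i)-f(Q_i)$. These
equations are independent by Lemma~\ref{lemModel}(2). So they have a
solution which depends holomorphically on $(y,a)$ and passes through
$f^0$. Hence $f\mapsto(y,a)$ is a submersion at $f^0$. Adding $16$
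functions, we obtain a system of local coordinates.

Put $e_i=\dlog a_i$. Consider the logarithmic cotangent bundle, whose
frame consists of the $e_i$ and the differentials of the other
coordinates. By Lemma~\ref{lemModel}(1), the form $\omega$ is a
holomorphic section of an exterior power of this bundle. Off the divisor
$a_1\cdots a_k=0$ this is the ordinary cotangent bundle. The dimension
of the kernel is upper semicontinuous, so it suffices to bound it in the
logarithmic tangent space at $f^0$.

Let $\Sigma=\{a_1=\dots=a_k=0\}$. It has dimension $3k+16$. A
logarithmic tangent vector at $f^0$ is a pair $v=(c,w)$, where
$c_i=e_i(v)$ and $w\in T_{f^0}\Sigma$. Since $da_i=a_ie_i$ vanishes at
$f^0$, a holomorphic form enters only through its restriction to
$\Sigma$.

\smallskip\noindent\textit{Positive genus.}
Here
$$
\omega=\sum_{i=1}^k e_i\wedge\sigma_i+\tau,
$$
where $\tau$ is holomorphic and $\sigma_i$ is a volume form in the
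coordinates $y_i$. Suppose that $\iota_v\omega=0$. The coefficient of
$e_i$ gives $\iota_w\sigma_i=0$, that is, $dy_i(w)=0$. So $w$ lies in a
space of dimension $16$.

If $w=0$, the equation becomes $\sum c_i\sigma_i=0$. The $\sigma_i$
involve disjoint groups of coordinates, so $c=0$. Thus $v$ is determined
by $w$, and the kernel has dimension at most $16$.

\smallskip\noindent\textit{Genus zero.}
Here
$$
\omega=4\sum_{1\le i<j\le k}e_i\wedge e_j\wedge\sigma_{ij}
+\sum_{i=1}^k e_i\wedge\tau_i+\tau,
$$
where $\tau_i$ and $\tau$ are holomorphic and
$\sigma_{ij}=\dlog s(n_i,n_j)=-\sigma_{ji}$. The four determinants of
the pair $(n_i,n_j)$ are the entries of the matrix
$$
\begin{pmatrix}b_1&b_2\\ b_3&b_4\end{pmatrix}
=\begin{pmatrix}0&1\\-1&0\end{pmatrix}y_i^{-1}y_j\in\SL_2.
$$
The map $\SL_2\to\P^3$ given by $(b_1:b_2:b_3:b_4)$ is \'etale. The form
$\sigma_{ij}$ is the pull-back of the standard volume form on the torus
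$b_1b_2b_3b_4\ne0$. Hence $\sigma_{ij}$ is a volume form in the three
coordinates of $y_i^{-1}y_j$.

Suppose that $\iota_v\omega=0$. The coefficient of $e_i\wedge e_j$ gives
$\iota_w\sigma_{ij}=0$, that is, $d(y_i^{-1}y_j)(w)=0$. For $i=1$ and
$j=2,\dots,k$ these are $3(k-1)$ independent conditions. So $w$ lies in
a space of dimension $19$.

If $w=0$, the coefficient of $e_j$ gives
$\sum_{i\ne j}c_i\sigma_{ij}=0$. For fixed $j$, the matrices
$y_j^{-1}y_i$ with $i\ne j$ are independent groups of coordinates. So the
forms $\sigma_{ij}$ are linearly independent, and $c_i=0$ for all
$i\ne j$. As $k\ge2$ and $j$ is arbitrary, $c=0$. Thus the kernel has
dimension at most $19$. \qed

\section{Extensions and limits}

\subsection{The Hilbert scheme}
Theorem~\ref{main} can be stated without fixing the abstract curve.

\begin{cor}
Let $\mathcal H$ be an irreducible component of the Hilbert scheme of
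smooth connected curves in $\P^3_\C$, other than the component of
rational quartics. A morphism $\A^1\to\mathcal H$ whose image contains a
very general point has its image in a single $\PGL_4$-orbit.
\end{cor}

\begin{proof}
A smooth projective family of curves over $\A^1_\C$ is trivial. In genus
zero this holds because $\P^1$-bundles over $\A^1$ are trivial. In
positive genus it holds because the period map is constant and $\A^1$ is
simply connected. So a morphism from $\A^1$ to the Hilbert scheme comes
from an algebraic isotopy.

Consider the points of $\mathcal H$ which lie on an affine line not
contained in an orbit. They form a countable union of constructible sets.
If one of these were dense, it would contain a nonempty open subset of
the Hilbert scheme. Take a curve $C$ in this subset, with $L=\cO_C(1)$.
The preimage of the subset in $\cE$ is nonempty and open, and each of its
points admits an isotopy leaving its orbit. This contradicts
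Theorem~\ref{main} if $\dim H\ge5$. It is also impossible if
$\dim H\le4$, since then all images are projectively equivalent.
\end{proof}

\subsection{Smaller fields}
The invariant $Z$ separates individual curves over fields much smaller
than $\C$.

\begin{cor}
Let $F$ have transcendence degree at least five over $\Q$, and let
$d\ge5$. There is an embedding $f\colon\P^1\to\P^3$ of degree $d$ over
$F$ with $Z(f)\ne0$, which is not algebraically isotopic over $\bar F$ to
any embedding defined over $\bar\Q$.
\end{cor}

\begin{proof}
By Lemma~\ref{lemKer}, the $5$-form $\omega$ is nonzero. Choose a
$5$-dimensional affine subspace of $\cA$, defined over $\Q$ and meeting
$\cE$, on which $\omega$ does not vanish identically. Let $f\in\cE(F)$
be a generic point of this subspace. Then $\dlog Z(f)\ne0$ in
$\Omega^5_{\bar F/\Q}$. For an embedding defined over $\bar\Q$ this form
is zero. Now apply Corollary~\ref{corProj}.
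\end{proof}

\subsection{What remains open}
The words ``very general'' cannot be removed from Theorem~\ref{main}.
Consider the embeddings $t\mapsto(1:t:\varphi(t):t\varphi(t))$, where
$\varphi$ is a monic polynomial of degree $d-1$. They form an affine
space, so they are all isotopic. For $d\ge5$ each lies on a unique
quadric, so projective equivalence acts on $\varphi$ only through
M\"obius changes of source and target. This leaves $d-4$ moduli.

We do not classify such special curves. Nor do we decide whether the
arithmetic writhe classifies quintics over a number field, where
$K_5^M\otimes\Q$ vanishes, or over fields of positive characteristic.

\end{document}
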